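\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,bm}
\usepackage{indentfirst}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Organizational Politics with a Bounded Prize:\\
A Short Proof That Dictatorship Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents compete in a lottery contest for the right to propose how a surplus is
divided. Fu, Wu, and Zhu (2024) show that a designer who controls both the
contest and the voting rule does best with a dictatorial vote and no
headstarts. This paper gives a short, self-contained proof that does not solve
the bargaining game. One first-order condition caps each agent's effort under
every rule, and one explicit rule attains all the caps in its unique
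equilibrium. The proof also identifies a boundary case in which the claim about
headstarts depends on a tie-breaking convention.

\begin{description}
\item[Keywords:] Multilateral Bargaining; Costly Recognition; Contest Design
\item[JEL Classification Codes:] C72; C78; D72.
\end{description}
\end{abstract}

\section{Introduction}

Much of the work done in an organization is done in the hope of one day setting
its agenda. Managers compete for the post that controls the budget, and
activists compete to lead their party. How hard they try depends on two sets of
rules: those that select the agenda setter, and those that say how much consent
he needs once selected.

\citet*{fwz}, henceforth FWZ, let a designer choose both. She biases a contest
for the right to propose, using multiplicative weights and additive headstarts,
and she fixes the number $k$ of votes that a proposal needs. Their main result
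(their Theorem~2) is that, for any objective that weakly increases with effort,
the optimum is attained with $k=1$ and no headstarts.

The difficulty is that the prize in this contest is endogenous. It depends on
the price of votes, which depends on continuation values, which depend on
efforts. The proof in FWZ, the only earlier one I know, has three parts. It
first bounds the prize using their characterization of equilibrium, which sorts
agents into three classes by the price of their votes and imposes a budget
identity on the cheapest coalition. It then constructs headstarts that reproduce
the given outcome under $k=1$. Finally, it removes those headstarts by citing
Theorem~2 of \citet{fw}.

In this paper, I show that none of these parts is needed. Whoever is recognized,
an agent's continuation payoff lies between zero and one. This fact and his
first-order condition cap his effort by a function of his own recognition
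probability. A dictatorial rule without headstarts keeps all the probabilities
and moves every effort up to its cap, so both conclusions follow at once. The
proof uses only one-variable calculus and includes uniqueness of equilibrium
under the new rule. It also shows that, if the model is read literally, the
claim about headstarts has exactly one exception: the designer may want one agent
to be recognized with certainty. I treat that case in full.

\paragraph{Link to the Literature}

The bargaining model descends from \citet{bf}. \citet{yildirim} makes
recognition the prize of a lottery contest, and \citet{ali} makes it the prize
of an all-pay auction. The design problem and the theorem proved here are due to
FWZ.

My argument is closest to FWZ and to \citet{fw}. From the latter I take the
method of writing efforts as functions of winning probabilities and recovering
the weights afterward. They show that headstarts are redundant in a contest with
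fixed prizes, as \citet*{flw} do for revenue in the lottery contest. The
inequality behind my Theorem~\ref{thm:cap} appears as an intermediate line in
FWZ, where it is derived from the equilibrium characterization. My contribution
is to obtain it directly and to pass from it to the optimal rule in one step.
The uniqueness step is a short form of the share-function argument of
\citet{so} and \citet{ch}. No result from any of these papers is assumed.

\smallskip

Section~\ref{sec:model} describes the model, Section~\ref{sec:cap} states the
cap on effort, Section~\ref{sec:design} presents the main result and its
consequences, and Section~\ref{sec:end} concludes. Appendix~A contains the
proofs.

\section{Model Setup}\label{sec:model}

The model is that of FWZ. A designer announces a rule, and agents then bargain
under it.

\subsection{Bargaining with Costly Recognition}

There are $n\geq2$ agents and one dollar. Each period $t=0,1,\ldots$ opens with
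a contest that selects a proposer. He names a division $\bm s$ in the unit
simplex $\triangle^{n-1}$. The division is carried out if at least $k$ agents,
counting the proposer, vote for it. Otherwise the next period begins.

\paragraph{Recognition}

Effort $x_i\geq0$ costs agent $i$ the amount $c_i(x_i)$ and gives him the
\emph{score}
\[
\tilde f_i(x_i):=\alpha_if_i(x_i)+\beta_i .
\]
Let $Y:=\sum_j\tilde f_j(x_j)$. Agent $i$ is recognized with probability
$p_i=\tilde f_i(x_i)/Y$ if $Y>0$, and with probability $1/n$ if $Y=0$.

One may add the \emph{walkover convention}: if only one agent has
$(\alpha_i,\beta_i)\neq(0,0)$, he is recognized whatever his
effort.\footnote{FWZ do not state this convention. It is not my idea; I recall
it from \citet{fw}.} The results below cover the model both with and without it.

\paragraph{Payoffs and Solution Concept}

Agent $i$ is risk neutral and discounts by $\delta_i\in(0,1)$. His payoff is his
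discounted share, or zero if no proposal ever passes, less his discounted effort
costs. The solution concept is stationary subgame perfect equilibrium (SSPE).
Each agent exerts the same effort $x_i$ in every period. Proposals, which may be
random, depend only on who proposes, and votes depend only on the proposer and
his proposal. The \emph{outcome} of an SSPE is the pair $(\bm x,\bm p)$ of
efforts and recognition probabilities.

\begin{assumption}\label{as:tech}
The functions $f_i$ and $c_i$ vanish at zero and are continuous
there.\footnote{Continuity at zero is implicit in FWZ.} On $(0,\infty)$ they are
twice differentiable, with $f_i'>0$, $c_i'>0$, and $f_i''\leq0\leq c_i''$.
\end{assumption}

\subsection{Rule Design: Instruments and Objectives}

A \emph{rule} $(\bm\alpha,\bm\beta,k)$ consists of weights
$\bm\alpha\in\mathbb R^n_+\setminus\{\bm0\}$, headstarts
$\bm\beta\in\mathbb R^n_+$, and a quota $k\in\{1,\ldots,n\}$. The designer ranks
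outcomes by a function $\Lambda(\bm x,\bm p)$.

\begin{assumption}\label{as:obj}
If $\bm x\leq\bm y$ in every coordinate, then
$\Lambda(\bm x,\bm p)\leq\Lambda(\bm y,\bm p)$ for every $\bm p$.
\end{assumption}

\section{Equilibrium Effort}\label{sec:cap}

Define $g_i(0):=0$ and
\[
g_i(y):=\frac{c_i'(y)}{f_i'(y)}\,f_i(y)\quad\text{for }y>0 .
\]
The ratio $c_i'/f_i'$ is positive, continuous, and nondecreasing, while $f_i$
rises strictly and continuously from zero. So $g_i$ is continuous and strictly
increasing on $[0,\infty)$. It is unbounded, because concavity of $f_i$ and
convexity of $c_i$ give $g_i(y)\geq yc_i'(y)\geq c_i(y)$. Hence for each
$\bm p\in\triangle^{n-1}$ there is exactly one $\hat x_i(\bm p)\geq0$ with
\begin{equation}\label{eq:cap}
g_i\big(\hat x_i(\bm p)\big)=p_i(1-p_i).
\end{equation}
It is continuous in $\bm p$, and it is positive if and only if $0<p_i<1$.

\begin{theorem}\label{thm:cap}
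Under Assumption~\ref{as:tech}, every SSPE outcome $(\bm x,\bm p)$ of every rule
satisfies $\bm x\leq\hat{\bm x}(\bm p)$.
\end{theorem}

The two factors in \eqref{eq:cap} correspond to the two instruments. A headstart
means that part of the probability $p_i$ is not earned by effort. A quota above
one can make recognition worth less than the whole dollar in the event, of
probability $1-p_i$, that a rival would have won it. At given probabilities,
either can only weaken incentives.

\section{Optimal Design of Organizational Rules}\label{sec:design}

\subsection{Main Result}

Let $\bm e_i$ be the $i$th unit vector. For $\bm p\in\triangle^{n-1}$ with
$\max_ip_i<1$, define
\begin{equation}\label{eq:alpha}
\hat\alpha_i:=\frac{p_i}{f_i(\hat x_i(\bm p))}\ \text{ if }p_i>0,
\qquad \hat\alpha_i:=0\ \text{ if }p_i=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:tech} and~\ref{as:obj} hold, and fix
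$\bm p\in\triangle^{n-1}$. Then $(\hat{\bm x}(\bm p),\bm p)$ is the unique SSPE
outcome of the following rule:
\begin{enumerate}
\item[(i)] $(\hat{\bm\alpha},\bm0,1)$, if $\max_ip_i<1$;
\item[(ii)] $(\bm e_i,\bm0,1)$, if $\bm p=\bm e_i$ and the walkover convention
is in force;
\item[(iii)] $(\bm e_i,\bm e_i,1)$, if $\bm p=\bm e_i$ and it is not.
\end{enumerate}
The designer weakly prefers this outcome to every SSPE outcome $(\bm x,\bm p)$
of every rule. Hence any optimum can be attained with $k=1$ and, outside
case~(iii), with $\bm\beta=\bm0$.
\end{theorem}

This is Theorem~2 of FWZ, with the optimal rule and the boundary case made
explicit. The new rule has a single equilibrium outcome and is compared with all
equilibria of the old one, so equilibrium selection plays no role.

\subsection{Extensions and Discussions}

\paragraph{The Boundary Case}

The headstart in case~(iii) cannot be removed by any proof.

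\begin{example}
Let $\Lambda(\bm x,\bm p)=p_1$, with no walkover convention. Case~(iii) gives
the designer the value $1$. No rule with $\bm\beta=\bm0$ does so. Indeed,
$\bm p=\bm e_1$ forces $\bm x=\bm0$ by Theorem~\ref{thm:cap}, and then all
scores vanish and $p_1=1/n$.
\end{example}

The exception is minor. For continuous $\Lambda$, the rules in case~(i) approach
the same value. Moreover, $\bm p=\bm e_i$ elicits no effort, so it is never
optimal for total effort, for the winner's expected effort, or for total effort
net of a penalty on unequal probabilities.

\paragraph{Further Analysis}

Theorem~\ref{thm:main} reduces the design problem to maximizing
$\Lambda(\hat{\bm x}(\bm p),\bm p)$ over the simplex. In particular, an optimum
exists whenever $\Lambda$ is upper semicontinuous.

Other rules may tie with the dictatorial one, for instance when $\Lambda$ is
constant. The next result says when they cannot. Here, as in FWZ, agents vote as
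if pivotal: they reject any offer below their discounted continuation value.

\begin{theorem}\label{thm:nec}
Let Assumption~\ref{as:tech} hold, let $\Lambda$ be strictly increasing in each
$x_i$, and let agents vote as if pivotal. If an optimal rule has outcome
$(\bm x,\bm p)$ with $\max_ip_i<1$, then $\bm\beta=\bm0$ and
$k\leq1+|\{j:p_j=0\}|$. In particular, $k=1$ if every $p_j$ is
positive.\footnote{Example~3 of FWZ, in which $k=5$ ties with $k=1$, has kinked
cost functions and so lies outside Assumption~\ref{as:tech}.}
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

Dictatorship is optimal because recognition can never be worth more than the
whole surplus, and weights alone can deliver any nondegenerate profile of
recognition probabilities. The proof of Theorem~\ref{thm:cap} never refers to
the quota. The designer would therefore gain nothing from weighted voting, veto
rights, or quotas that depend on the proposer.

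\begin{thebibliography}{9}

\bibitem[Ali(2015)]{ali}
Ali, S. Nageeb. 2015. ``Recognition for Sale.'' \emph{Journal of Economic
Theory} 155: 16--29.

\bibitem[Baron and Ferejohn(1989)]{bf}
Baron, David P., and John A. Ferejohn. 1989. ``Bargaining in Legislatures.''
\emph{American Political Science Review} 83(4): 1181--1206.

\bibitem[Cornes and Hartley(2005)]{ch}
Cornes, Richard, and Roger Hartley. 2005. ``Asymmetric Contests with General
Technologies.'' \emph{Economic Theory} 26(4): 923--946.

\bibitem[Franke et~al.(2018)Franke, Leininger, and Wasser]{flw}
Franke, J\"org, Wolfgang Leininger, and C\'edric Wasser. 2018. ``Optimal
Favoritism in All-Pay Auctions and Lottery Contests.'' \emph{European Economic
Review} 104: 22--37.

\bibitem[Fu and Wu(2020)]{fw}
Fu, Qiang, and Zenan Wu. 2020. ``On the Optimal Design of Biased Contests.''
\emph{Theoretical Economics} 15(4): 1435--1470.

\bibitem[Fu et~al.(2024)Fu, Wu, and Zhu]{fwz}
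Fu, Qiang, Zenan Wu, and Yuxuan Zhu. 2024. ``Orchestrating Organizational
Politics: Baron and Ferejohn Meet Tullock.'' arXiv:2411.08419.

\bibitem[Szidarovszky and Okuguchi(1997)]{so}
Szidarovszky, Ferenc, and Koji Okuguchi. 1997. ``On the Existence and Uniqueness
of Pure Nash Equilibrium in Rent-Seeking Games.'' \emph{Games and Economic
Behavior} 18(1): 135--140.

\bibitem[Yildirim(2007)]{yildirim}
Yildirim, Huseyin. 2007. ``Proposal Power and Majority Rule in Multilateral
Bargaining with Costly Recognition.'' \emph{Journal of Economic Theory} 136(1):
167--196.

\end{thebibliography}

\section*{Appendix A: Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $v_i$ be agent $i$'s equilibrium payoff. It lies in $[0,1]$, since no share
exceeds one and he can always refrain from effort. Let $u_{ij}$ be his expected
payoff once $j$ has been recognized, ignoring sunk costs. This is an average of
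shares and $\delta_iv_i$, so $u_{ij}\in[0,1]$. By stationarity, it does not
depend on current efforts.

If $x_i=0$, there is nothing to prove. If $x_i>0$, then $\alpha_i>0$, or else
his effort would be wasted. So $Y>0$, and $x_i$ maximizes over $y>0$ his payoff
from a one-period deviation,
\[
u_{ii}-\frac{\sum_{j\neq i}\tilde f_j(x_j)\,(u_{ii}-u_{ij})}
{\tilde f_i(y)+\sum_{j\neq i}\tilde f_j(x_j)}-c_i(y).
\]
The first-order condition, multiplied by $f_i(x_i)/f_i'(x_i)$, reads
\begin{equation}\label{eq:foc}
g_i(x_i)=\frac{\alpha_if_i(x_i)}{Y}\times\sum_{j\neq i}p_j(u_{ii}-u_{ij}).
\end{equation}
The first factor lies in $[0,p_i]$, and the second is at most $1-p_i$. Thus
$g_i(x_i)\leq p_i(1-p_i)$, that is, $x_i\leq\hat x_i(\bm p)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The designer's ranking follows from Theorem~\ref{thm:cap} and
Assumption~\ref{as:obj}. It remains to find the outcomes of the stated rules.

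When $k=1$, the proposer can take the whole dollar at once with his own vote,
and anything else pays him less. The SSPE efforts are therefore exactly the pure
Nash equilibria of the one-shot contest with prize $1$. In cases (ii) and (iii),
agent $i$ wins regardless of efforts, so the only outcome is
$(\bm0,\bm e_i)=(\hat{\bm x}(\bm p),\bm p)$.

Consider case~(i), and write $\hat{\bm x}$ for $\hat{\bm x}(\bm p)$. Agents with
$p_i=0$ have zero weight and choose $0=\hat x_i$. Call the others
\emph{active}; there are at least two. At an effort profile $\bm y$ with total
score $Y>0$ and recognition probabilities $\bm q$, an active agent's marginal
payoff is
\[
M_i(\bm y)=\hat\alpha_if_i'(y_i)\,\frac{1-q_i}{Y}-c_i'(y_i).
\]
At $y_i=0$, this is a right derivative and may equal $+\infty$. For $y_i>0$,
\begin{equation}\label{eq:static}
M_i(\bm y)=0\iff g_i(y_i)=q_i(1-q_i).
\end{equation}

\paragraph{Step I: $\hat{\bm x}$ is an equilibrium.}
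By \eqref{eq:alpha}, the scores at $\hat{\bm x}$ are $p_1,\ldots,p_n$, so
$\bm q=\bm p$. By \eqref{eq:cap} and \eqref{eq:static}, $M_i(\hat{\bm x})=0$ for
each active agent. His rivals' total score $1-p_i$ is positive, so his payoff is
concave in his own effort, and $\hat x_i$ is a best response.

\paragraph{Step II: There is no other.}
In any equilibrium the total score is positive. Otherwise an active agent could
raise his probability from $1/n$ to $1$ at arbitrarily small cost. Take two
equilibria $\bm y$ and $\bm z$, with total scores $Y\geq Z$ and probabilities
$\bm q$ and $\bm r$. If $\bm q\neq\bm r$, some agent has $q_i>r_i$. His scores
satisfy $q_iY>r_iZ$, so he is active and $y_i>z_i$. Also
$(1-q_i)/Y<(1-r_i)/Z$, so Assumption~\ref{as:tech} gives
$M_i(\bm y)<M_i(\bm z)$. But equilibrium requires $M_i(\bm y)=0\geq M_i(\bm z)$,
a contradiction.

By Step~I, every equilibrium $\bm y$ therefore has probabilities $\bm p$. Each
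active agent then has $y_i>0$ and $M_i(\bm y)=0$, so \eqref{eq:cap} and
\eqref{eq:static} give $y_i=\hat x_i$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Theorems~\ref{thm:cap} and~\ref{thm:main}, optimality forces
$\bm x=\hat{\bm x}(\bm p)$. Take any $i$ with $p_i>0$. Then $x_i>0$, and both
factors in \eqref{eq:foc} equal their upper bounds. The first gives $\beta_i=0$.
The second gives $u_{ii}=1$ and $u_{ij}=0$ for all $j\neq i$ with $p_j>0$.
Consequently,
\[
v_i=p_i-c_i(x_i)\geq p_i-g_i(x_i)=p_i^2>0 .
\]
Agents with $p_j=0$ have zero score, so $\bm\beta=\bm0$. Finally, $u_{ii}=1$
means that $i$ passes a proposal that gives him everything. Every other agent
$j$ with $p_j>0$ votes against it, because $\delta_jv_j>0$. It therefore
receives at most $1+|\{j:p_j=0\}|$ votes.
\end{proof}

\end{document}
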